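\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,geometry,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{Network Interventions: Exactly When Should Links Be Subsidized?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planner can subsidize actions and links in a network game where agents choose both. Dasaratha and Shah (2026) show that a link with non-negative intrinsic value is not subsidized at a regular optimum, meaning one where equilibrium is differentiable and the budget strictly binds. With quadratic payoffs, we remove regularity for the least and the planner-preferred equilibrium, asking only that the planner not waste money, and we give a sharp bound on the subsidy for every intrinsic value. With general and possibly asymmetric payoffs, we find a necessary and sufficient condition on a pair's primitives for their link to go unsubsidized at every regular optimum of every environment. For link costs $g^\gamma$ and spillovers $(a_ia_j)^\kappa$, the condition is a non-negative intrinsic value together with $\kappa\le\gamma-1$. Outside the quadratic case, regularity can be weakened but not dropped.
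\end{abstract}

\maketitle

\section{Introduction}

A school that wants students to study more can reward studying, or it can pay students to work together. A government that wants more research faces the same choice between grants to firms and grants to partnerships. When efforts are complementary and agents choose their own links, either payment raises both effort and connections. The question is which one raises effort more cheaply.

\citet{DS}, henceforth DS, pose this question in a network game with endogenous weighted links. Their main theorem says that, with quadratic payoffs, an optimal intervention does not subsidize a link whose intrinsic value $s_{ij}$ is non-negative. Their analysis leaves three matters open. It assumes that equilibrium is differentiable near the optimum and that the budget strictly binds, and these are conditions on the solution rather than on primitives. For $s_{ij}<0$, it states conditions for a positive subsidy but not how large the subsidy is. And beyond quadratic payoffs it gives only sufficient conditions, for symmetric pairs.

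Our first theorem addresses the first two matters in the quadratic model. Suppose agents play the least equilibrium, or the one the planner prefers, and that the planner spends less when she is otherwise indifferent. Then an optimum exists, and it subsidizes no link with $s_{ij}\ge0$. No differentiability is needed and the budget may be slack. If $s_{ij}<0$, the link forms only when $|s_{ij}|<3x_{ij}$, where $x_{ij}=\rho a_ia_j$ is the spillover per unit of link. Its total subsidy is then at most
\[
\min\Big\{|s_{ij}|,\ \frac{|s_{ij}|+x_{ij}}2\Big\}.
\]
Under the planner-preferred equilibrium, this is the exact subsidy whenever both agents' actions are subsidized.

Our second theorem characterizes, for general payoffs, the pairs whose link is never subsidized at a regular optimum. For a symmetric pair with link cost $F$, the condition is
\begin{equation}\label{eq:threshold}
s_{ij}\ \ge\ s^*:=\sup_{g>0}\Big\{F'(g)-\frac{gF''(g)}{\kappa}\Big\},
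\end{equation}
where $\kappa$ averages the two agents' maximal spillover elasticities. Below this threshold, there is an environment in which the planner spends her entire budget on the link. The theorem also covers asymmetric pairs. In the quadratic model, intrinsic values need only have a non-negative sum, but any difference between the two agents' link costs makes link subsidies optimal in some environment.

Both theorems come from holding actions fixed. If the planner weakens a link, she can preserve all first-order conditions by raising the action subsidies of its two endpoints. Her payment then separates across pairs, and on each pair she acts as a monopsonist buying link strength. The work lies in solving this pairwise problem globally, and in checking that agents still play the same actions after the change. That check can fail outside the quadratic model, and we give examples in which link subsidies are then strictly useful.

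\subsection{Related Literature}

The model and the question are those of DS, who build on the linear-quadratic game of \citet{BCZ}. Our Theorem~\ref{t:general}(a) contains their Theorems~1 and~3. Their equation~(3) is a differential form of our identity \eqref{eq:waste}. The value $|s_{ij}|$ above can be read off their first-order conditions at a regular optimum where both agents invest in the link and receive action subsidies, although they do not state it.

The idea that a change in links can be replicated by a change in the endpoints' incentives is due to \citet{SZZ}, for exogenous networks. Minimizing the cost of given actions before choosing among actions follows \citet{GH}. The link between least fixed points of convex monotone maps and the spectrum of their derivatives is classical \citep{Amann}; we prove the version we need. \citet{GGG} study the targeting of incentives on a fixed network, and \citet{Kor} also let the planner alter links directly. \citet{CCZ} analyze the joint choice of productive effort and socializing. \citet{CH} study an action subsidy with endogenous weighted links when actions are substitutes.

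\section{Model}\label{s:model}

We use the general model of DS, without requiring symmetry within pairs. Each of $n\ge2$ agents simultaneously chooses an action $a_i\ge0$ and intensities $g_{ij}\ge0$ for $j\ne i$. The link between $i$ and $j$ has strength $G_{ij}=g_{ij}+g_{ji}$. Given action subsidies $\bm\beta$ and link subsidies $\bm\sigma$, agent $i$ receives
\[
\mathcal U_i=(b_i+\beta_i)a_i-C_i(a_i)+\sum_{j\ne i}\Big[(s_{ij}+\sigma_{ij}+x_{ij})G_{ij}-F_{ij}(g_{ij})\Big],
\]
where $x_{ij}=x_{ji}=\rho\,u_{ij}(a_i)u_{ji}(a_j)$. Here $b_i>0$, $\rho>0$ and $s_{ij}\in\mathbb R$. The costs $C_i$ and $F_{ij}$ are strictly convex and continuously differentiable, with $C_i'(0)=F_{ij}'(0)=0$ and $F_{ij}'$ unbounded. Each $u_{ij}$ is continuous and strictly increasing, with $u_{ij}(0)=0$. All these functions are twice continuously differentiable on $(0,\infty)$. In the \emph{quadratic model},
\[
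C_i(a)=a^2/2,\quad u_{ij}(a)=a,\quad F_{ij}(g)=f_{ij}g^2/2,\quad f_{ij}=f_{ji},\quad s_{ij}=s_{ji}.
\]

An \emph{equilibrium rule} specifies which pure Nash equilibria may be played under each subsidy. The \emph{planner-preferred rule} admits all of them, so that the planner chooses. A \emph{selection} admits at most one. The \emph{least-equilibrium rule} selects the coordinatewise smallest equilibrium.

An \emph{outcome} $(\bm\beta,\bm\sigma,\bm a,\bm g)$ consists of non-negative subsidies and an admitted equilibrium. Write $\tau_{ij}=\sigma_{ij}+\sigma_{ji}$. The planner pays
\[
\mathcal P=\sum_i\beta_ia_i+\sum_{i<j}\tau_{ij}G_{ij}.
\]
An outcome is \emph{affordable} if $\mathcal P\le\mathcal B$, where $\mathcal B>0$. It is \emph{optimal} if it maximizes a continuous, strictly increasing objective $\mathcal W(\bm a)$ among affordable outcomes.

\begin{definition}
An outcome is \emph{cost-minimizing} if no outcome with the same actions has a smaller payment.
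\end{definition}

We call an optimal outcome \emph{regular} if it satisfies Assumption~1 of DS. That is, the rule is a selection that is differentiable on an open neighborhood of the subsidy, $\mathcal W$ is differentiable, and the Karush--Kuhn--Tucker (KKT) conditions hold with a multiplier $\lambda>0$ on the budget. The neighborhood may contain slightly negative subsidies, for which the game is still defined.

\subsection{Remarks on the model}

An optimal outcome is cost-minimizing if the planner breaks ties in favor of spending less. It is also cost-minimizing if every optimal outcome exhausts the budget. Results about cost-minimizing outcomes do not involve $\mathcal W$, so they apply as well to a planner who maximizes $\mathcal W-\lambda\mathcal P$ with $\lambda>0$.

Two of our technical conditions are not in DS. Continuity of second derivatives is used only for the converse in Theorem~\ref{t:general}. Unboundedness of $F'_{ij}$ matters only for the pair under study, where it follows from the hypotheses of their Theorem~3.

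\section{Compensated Changes In Subsidies}\label{s:compensated}

This section computes the cost of changing a link while holding actions fixed. Define the supply functions
\[
H_{ij}(z)=(F_{ij}')^{-1}\big((s_{ij}+z)^+\big),\qquad \Gamma_{ij}(z)=H_{ij}(z)+H_{ji}(z).
\]
Given actions, agent $i$'s best intensity is $H_{ij}(x_{ij}+\sigma_{ij})$, so $\Gamma_{ij}(x_{ij})$ is the strength of an unsubsidized link. Write $\partial_i$ for $\partial/\partial a_i$. After agent $i$ optimizes his intensities, the envelope theorem gives the derivative of his payoff at own action $t>0$:
\begin{equation}\label{eq:marginal}
D_i(t)=b_i+\beta_i-C_i'(t)+\sum_{j\ne i}\Big[g_{ji}+H_{ij}\big(x_{ij}(t,a_j)+\sigma_{ij}\big)\Big]\partial_ix_{ij}(t,a_j).
\end{equation}
This is positive near zero. Equilibrium actions are therefore positive and satisfy
\begin{equation}\label{eq:foc}
g_{ij}=H_{ij}(x_{ij}+\sigma_{ij}),\qquad
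\beta_i=C_i'(a_i)-b_i-\sum_{j\ne i}G_{ij}\,\partial_ix_{ij}.
\end{equation}

Thus $(\bm a,\bm\sigma)$ determines $\bm g$ and $\bm\beta$. A \emph{compensated change} on the pair $\{i,j\}$ alters $(\sigma_{ij},\sigma_{ji})$, keeps $\bm a$ fixed, and recomputes $\bm g$ and $\bm\beta$ from \eqref{eq:foc}. Only $g_{ij},g_{ji},\beta_i,\beta_j$ move. If $G_{ij}$ does not rise, then $\beta_i$ and $\beta_j$ do not fall, so they stay non-negative.

Let $v_{ij}=a_i\partial_ix_{ij}+a_j\partial_jx_{ij}$. This is what one unit of link saves the planner in action subsidies. Substituting \eqref{eq:foc} into the payment gives
\begin{equation}\label{eq:payment}
\mathcal P=\sum_ia_i\big(C_i'(a_i)-b_i\big)+\sum_{i<j}N_{ij}(\sigma_{ij},\sigma_{ji}),
\end{equation}
where the \emph{net cost} of a link is
\[
N_{ij}(\sigma_{ij},\sigma_{ji})=(\tau_{ij}-v_{ij})\big[H_{ij}(x_{ij}+\sigma_{ij})+H_{ji}(x_{ij}+\sigma_{ji})\big].
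\]
A compensated change affects the payment only through $N_{ij}$.

In the quadratic model $v_{ij}=2x_{ij}$. If $s_{ij}+x_{ij}\ge0$, then $G_{ij}=(2s_{ij}+2x_{ij}+\tau_{ij})/f_{ij}$, and
\begin{equation}\label{eq:waste}
N_{ij}(\sigma_{ij},\sigma_{ji})-N_{ij}(0,0)=\frac{\tau_{ij}(\tau_{ij}+2s_{ij})}{f_{ij}}.
\end{equation}
The right-hand side depends neither on actions nor on the rest of the network.

\section{Optimal Interventions With Quadratic Payoffs}\label{s:quadratic}

A compensated change preserves first-order conditions. To use it, we must know that it yields a Nash equilibrium, and one that the rule admits. Let $\nu_{ij}\in\{0,1,2\}$ count the positive numbers among $g_{ij}$ and $g_{ji}$. Define a symmetric non-negative matrix $\bm J$ by
\[
J_{ij}=\rho G_{ij}+\frac{\nu_{ij}\rho^2a_ia_j}{f_{ij}}\quad(i\ne j),\qquad
J_{ii}=\sum_{j\ne i}\frac{\nu_{ij}\rho^2a_j^2}{f_{ij}},
\]
and let $\mu_1(\bm J)$ be its spectral radius.

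\begin{proposition}\label{p:equilibrium}
In the quadratic model with non-negative subsidies, $(\bm a,\bm g)$ is a Nash equilibrium if and only if it satisfies \eqref{eq:foc} and
\begin{equation}\label{eq:soc}
q_i(\bm a):=\rho^2\sum_{j\ne i}a_j^2/f_{ij}\le1\quad\text{for every }i.
\end{equation}
If an equilibrium exists, so does a least one. An equilibrium is the least one if and only if $\mu_1(\bm J)\le1$.
\end{proposition}

Condition \eqref{eq:soc} involves only actions, and weakening a link can only lower $\bm J$. So a compensated cut in link subsidies preserves both equilibrium and least equilibrium. This leads to our first main result.

\begin{theorem}\label{t:quadratic}
Consider the quadratic model under the planner-preferred rule or the least-equilibrium rule. If some outcome is affordable, a cost-minimizing optimal outcome exists. At every cost-minimizing outcome, the following hold for every pair.
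\begin{enumerate}[(a)]
\item If $s_{ij}\ge0$, then $\sigma_{ij}=\sigma_{ji}=0$.
\item If $s_{ij}<0$ and $G_{ij}>0$, then $|s_{ij}|<3x_{ij}$ and
\begin{equation}\label{eq:bound}
\sigma_{ij}+\sigma_{ji}\le\min\Big\{|s_{ij}|,\ \frac{|s_{ij}|+x_{ij}}2\Big\}.
\end{equation}
If also $|s_{ij}|>x_{ij}$, only one of the two agents is paid for the link, and only he invests in it.
\item Suppose $s_{ij}<0$ and $\beta_i,\beta_j>0$. Under the planner-preferred rule, $G_{ij}>0$ if and only if $|s_{ij}|<3x_{ij}$, and then \eqref{eq:bound} is an equality. Under the least-equilibrium rule, it is an equality if $G_{ij}>0$ and $\mu_1(\bm J)<1$.
\end{enumerate}
Finally, under the least-equilibrium rule with $s_{ij}\ge0$ for all pairs, every optimal outcome has $\bm\sigma=\bm0$, however ties are broken.
\end{theorem}

The two agents together suffer $2|s_{ij}|$ per unit of a link they dislike. Part (b) says that the planner never covers more than half of this. When $|s_{ij}|>x_{ij}$, neither agent would invest unpaid. The planner must then close a gap before an agent supplies anything, and she prefers to close it for only one of them.

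The same calculation bounds what link subsidies are worth in money.

\begin{proposition}\label{p:value}
In the setting of Theorem~\ref{t:quadratic}, take any outcome, with payment $\mathcal P$. There is a unique outcome with the same actions and no link subsidies. Its payment $\mathcal P_0$ satisfies
\[
\mathcal P_0-\mathcal P\le\sum_{i<j:\ s_{ij}<0}\frac{s_{ij}^2}{f_{ij}}-\sum_{i<j:\ s_{ij}\ge0}\frac{\tau_{ij}(\tau_{ij}+2s_{ij})}{f_{ij}},
\]
with equality if $\tau_{ij}=|s_{ij}|\le x_{ij}$ whenever $s_{ij}<0$.
\end{proposition}

So a planner who cannot subsidize links does at least as well as one who can, once the first sum is added to her budget. That sum does not depend on $\rho$, $\bm b$, $\mathcal W$ or $\mathcal B$.

\section{Optimal Interventions In General Environments}\label{s:general}

We now return to the general model. The \emph{technology} of a pair is $(s_{ij},s_{ji},F_{ij},F_{ji},u_{ij},u_{ji})$. The \emph{environment} is everything else, including $\rho$. We ask which technologies rule out a link subsidy in every environment.

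Let
\[
\kappa=\frac12\Big(\sup_{a>0}\frac{au_{ij}'(a)}{u_{ij}(a)}+\sup_{a>0}\frac{au_{ji}'(a)}{u_{ji}(a)}\Big)\in(0,\infty],
\]
so that $v_{ij}\le2\kappa x_{ij}$. The relevant condition on the technology is
\begin{equation}\label{eq:star}
\begin{gathered}
2\kappa z\le F_{kl}''\big(H_{kl}(z)\big)\,\Gamma_{ij}(z)\\
\text{for all $z>0$ and $(k,l)\in\{(i,j),(j,i)\}$ with $H_{kl}(z)>0$.}
\end{gathered}\tag{$\star$}
\end{equation}
The next assumption, stated for a given outcome and pair, can take the place of regularity.

\begin{assumption}\label{as:main}
At least one of the following holds.
\begin{enumerate}[(i)]
\item The rule is a selection whose actions are continuous on an open neighborhood of the subsidy.
\item The rule is planner-preferred, and first-order conditions are sufficient for $i$ and $j$. That is, at non-negative subsidies and positive actions, each of them best responds whenever his conditions in \eqref{eq:foc} hold.
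\end{enumerate}
\end{assumption}

Sufficiency in (ii) is automatic when costs and spillovers are power functions and intrinsic values are non-negative (Fact~\ref{f:power} in the appendix).

\begin{theorem}\label{t:general}
Fix the technology of a pair $\{i,j\}$.
\begin{enumerate}[(a)]
\item Suppose \eqref{eq:star} holds. In every environment, $\sigma_{ij}=\sigma_{ji}=0$ at every regular optimal outcome, and at every cost-minimizing outcome satisfying Assumption~\ref{as:main}.
\item Suppose \eqref{eq:star} fails. There is a two-agent environment with a linear objective in which every affordable subsidy has a unique equilibrium and an optimal outcome exists. Every optimal outcome there is regular and spends the entire budget on the link.
\end{enumerate}
\end{theorem}

To interpret \eqref{eq:star}, start from an unsubsidized link with spillover $z$. One more unit of link saves at most $2\kappa z$ in action subsidies. To buy that unit from agent $k$, the planner raises his rate by $F_{kl}''$ and pays the increase on all $\Gamma_{ij}(z)$ existing units. So \eqref{eq:star} says that the first unit of subsidy never pays. The main step in (a) is that this test, imposed at every $z$, also rules out large and unequally divided subsidies, although the net cost need not be convex.

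\begin{corollary}\label{c:cases}
\leavevmode
\begin{enumerate}[(a)]
\item If $s_{ij}=s_{ji}$ and $F_{ij}=F_{ji}=F$, then \eqref{eq:star} is equivalent to \eqref{eq:threshold}. The threshold $s^*$ lies in $[0,\infty]$.
\item If also $F(g)=fg^\gamma$ with $\gamma>1$, then \eqref{eq:star} holds if and only if $s_{ij}\ge0$ and $\kappa\le\gamma-1$.
\item If $u_{ij}(a)=u_{ji}(a)=a$ and the link costs are $f_{ij}g^2/2$ and $f_{ji}g^2/2$, then \eqref{eq:star} holds if and only if $f_{ij}=f_{ji}$ and $s_{ij}+s_{ji}\ge0$.
\end{enumerate}
\end{corollary}

Theorem~3 of DS assumes symmetry, $\kappa\le1$, $gF''(g)\ge F'(g)$, and convexity of $F'$. The first three already give $s^*=0$. For power functions their range is $\kappa\le1\le\gamma-1$, while the exact range is $\kappa\le\gamma-1$. Thus steep link costs can offset convex spillovers, and concave spillovers can offset flat link costs. The threshold can also be positive and finite: linear $u$ and $F'(g)=g+g/(1+g)$ give $s^*=1$.

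When \eqref{eq:star} fails, whether the link is subsidized depends on the environment. For a class that includes all power costs, the following test decides the matter when both actions are subsidized.

\begin{proposition}\label{p:test}
Suppose $s_{ij}=s_{ji}$, $F_{ij}=F_{ji}=F$, and $gF''(g)$ is non-decreasing. Take a cost-minimizing outcome satisfying Assumption~\ref{as:main} with $g_0:=H_{ij}(x_{ij})>0$. If $v_{ij}\le2g_0F''(g_0)$, then $\tau_{ij}=0$. If $v_{ij}>2g_0F''(g_0)$ and $\beta_i,\beta_j>0$, then $\tau_{ij}>0$.
\end{proposition}

With $F(g)=fg^\gamma$ and $u_{ij}(a)=u_{ji}(a)=a^\kappa$, the inequality $v_{ij}>2g_0F''(g_0)$ reads
\[
s_{ij}<\Big(\frac{\kappa}{\gamma-1}-1\Big)x_{ij}.
\]
This reduces to a test on the sign of $s_{ij}$ exactly when $\kappa=\gamma-1$, as in the quadratic model.

\section{The Remaining Hypotheses Are Needed}\label{s:examples}

Our first example shows that cost minimization cannot be dropped from Theorem~\ref{t:quadratic}(a), under either rule. A planner with money to spare may waste it on a link.

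\begin{example}
Take the quadratic model with $n=3$, $\rho=1$, $b_i=1/2$, $f_{12}=9$, $f_{13}=f_{23}=2$, $s_{12}=0$ and $s_{13}=s_{23}=-2$. Let $\mathcal W=a_1+a_2+a_3$ and $\mathcal B=2$. By \eqref{eq:soc}, every equilibrium satisfies
\[
\tfrac12a_1^2+\tfrac12a_2^2+\tfrac38a_3^2=\tfrac38(q_1+q_2)+\tfrac{11}{12}q_3\le\tfrac53,
\]
so $\mathcal W\le10/3$ by Cauchy--Schwarz. Set $\bm\beta=(1/6,1/6,5/6)$ and $\sigma_{12}=\sigma_{21}=1/2$, with no other subsidies. Then $\bm a=(1,1,4/3)$, with $G_{12}=1/3$ and no other links, satisfies \eqref{eq:foc} and \eqref{eq:soc}. It has $\mu_1(\bm J)=7/9$, $\mathcal P=16/9$ and $\mathcal W=10/3$. So it is optimal under both rules.
\end{example}

One might hope that Theorem~\ref{t:general}(a) holds under these two rules with no further assumption, as Theorem~\ref{t:quadratic} does. This is false for both. In the next two examples, $n=2$, $\rho=1$ and $s_{12}=s_{21}=0$. The technology satisfies \eqref{eq:star}, and indeed the curvature hypotheses of Theorem~3 of DS. Yet every optimal outcome subsidizes the link.

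\begin{example}[A link subsidy stabilizes the least equilibrium]
Let $u_{12}(a)=u_{21}(a)=a$, $C_i(a)=a^2/2$, $F(g)=g^3/3$, $b_i=1/10$ and $\mathcal B=1$. Write $x=a_1a_2$ and $G(x)=\sqrt{x+\sigma_{12}}+\sqrt{x+\sigma_{21}}$. By Fact~\ref{f:power}, equilibrium actions are the fixed points of $\Phi_i(\bm a)=b_i+\beta_i+G(x)a_j$. The Jacobian of $\Phi$ is
\[
\bm J=\begin{pmatrix}G'a_2^2&G+xG'\\G+xG'&G'a_1^2\end{pmatrix}.
\]

Again, a fixed point is least if and only if $\mu_1(\bm J)\le1$. Necessity is proved as in Proposition~\ref{p:equilibrium}. For sufficiency, let $\bm a'\le\bm a$ be distinct fixed points and let $\bm d=\log\bm a-\log\bm a'$. Both $Ga_j$ and $\Phi_i$ are log-convex in $\log\bm a$, because sums, products and positive powers preserve log-convexity. Hence $\operatorname{diag}(\bm a)^{-1}\bm J\operatorname{diag}(\bm a)\bm d\ge\bm d$. The inequality is strict where $d_i>0$. Otherwise $\Phi_i$ would be a non-constant exponential along the segment, making $Ga_j=\Phi_i-b_i-\beta_i$ strictly log-concave. So $\mu_1(\bm J)>1$. The condition $\mu_1(\bm J)\le1$ forces $G\le1$, hence $G'\ge1$ and $a_i\le1$. The outcomes therefore form a compact set.

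Let $\mathcal W=a_1^2+a_2^2+ca_1a_2$ with $c$ slightly below $1$, and put $z=\sqrt x$. When $\bm\sigma=\bm0$, a least equilibrium has $\det(\bm I-\bm J)\ge0$, which reads $a_1^2+a_2^2\le z-8z^3$. So $\mathcal W\le\max_{z>0}(z+cz^2-8z^3)$. The maximizer $\bar z$ is slightly below $1/4$. The bound equals $\mathcal W(\bar{\bm a})$, where $\bar a_1\bar a_2=\bar z^2$ and $\bar a_1^2+\bar a_2^2=\bar z-8\bar z^3>2\bar z^2$. This profile is near $(1/4,1/4)$, has $\bar a_1\ne\bar a_2$ and $\mu_1(\bm J)=1$, and requires action subsidies near $1/40$.

Now make the compensated change to $\sigma_{12}=\sigma_{21}=t$. If $\bm p$ is the unit Perron vector of $\bm J$, then
\[
\frac{d\mu_1(\bm J)}{dt}\Big|_{t=0}=-\frac{(\bar a_2p_1-\bar a_1p_2)^2}{2\bar z^3}.
\]
This is negative, because $\bm J\bar{\bm a}=4\bar z(\bar a_2,\bar a_1)$ is not proportional to $\bar{\bm a}$. For small $t>0$, actions slightly above $\bar{\bm a}$ are therefore a least equilibrium under positive, affordable subsidies. An optimum exists, and it beats every outcome without link subsidies.
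\end{example}

\begin{example}[A link subsidy deters a large deviation]
Use the planner-preferred rule, with $F(g)=g^2/2$, $b_i=1/2$ and $\mathcal B=13$. Let $u_{21}(a)=a$, and let $u_{12}(a)=u(a)=\sqrt{a^2+15a+9}-3$, which is strictly concave. Let $C_2'(a)=13a$ and $C_1'(a)=a+\varphi(a)$, where $\varphi(a)=10-10((1-a)^+)^2$.

Every equilibrium has $a_2\le1$, since agent $1$'s optimized payoff at action $t$ is $(a_2^2-1)t^2/2+O(t)$. It also has $u(a_1)<3$, since agent $2$'s condition gives $13a_2>2u(a_1)^2a_2$. Together with \eqref{eq:foc}, these bounds make the set of outcomes compact. When $a_2=1$, the identity $u'(t)(u(t)+3)=t+15/2$ gives
\[
D_1(t)=b_1+\beta_1+\tfrac{15}2-\varphi(t)+(g_{21}+\sigma_{12}-3)\,u'(t).
\]
Without link subsidies, $g_{21}=u(a_1)<3$, so $D_1$ is strictly increasing on $[1,\infty)$ and $a_1<1$. By compactness, for large $\Lambda$ the objective $\mathcal W=a_1+\Lambda a_2$ is below $1+\Lambda$ at every outcome without link subsidies.

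Now take $\sigma_{12}=\sigma_{21}=1$, $\bm\beta=(0.3,0.5)$, $\bm a=(1,1)$ and $g_{12}=g_{21}=3$. Then $D_1(t)=8.3-\varphi(t)+u'(t)$ and $D_2(t)=9-9t$. Both are strictly decreasing and vanish at $t=1$, so this is an equilibrium. It costs $12.8$ and gives $\mathcal W=1+\Lambda$.
\end{example}

\section{Conclusion}

Whether a link is worth subsidizing can be studied one pair at a time, by comparing the cost of buying link strength with the action subsidies it replaces. With quadratic payoffs, this extends the theorem of DS to irregular optima and gives a sharp bound on the subsidy for every intrinsic value. With general payoffs, it gives the exact condition \eqref{eq:star}. We have not determined which agents receive action subsidies, which depends on the objective and on the whole network.

\appendix
\section{Omitted Proofs}

When a pair is fixed, we drop its subscripts from quantities common to both agents.

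\begin{proof}[Proof of Proposition~\ref{p:equilibrium}]
Agent $i$'s payoff is a quadratic polynomial in his own strategy. Its quadratic part is
\[
-\frac{1-q_i(\bm a)}2\,a_i^2-\sum_{j\ne i}\frac{f_{ij}}2\Big(g_{ij}-\frac{\rho a_ia_j}{f_{ij}}\Big)^2 .
\]
If $q_i\le1$, the payoff is concave and \eqref{eq:foc} is sufficient. If $q_i>1$, the payoff is unbounded along the ray $g_{ij}=\rho a_ia_j/f_{ij}$. This proves the first claim.

Conditions \eqref{eq:foc} say that $\bm a$ is a fixed point of the continuous, monotone map
\[
\Phi_i(\bm a)=b_i+\beta_i+\rho\sum_{j\ne i}G_{ij}(\bm a)a_j,
\]
where $f_{ij}G_{ij}(\bm a)=(s_{ij}+\sigma_{ij}+\rho a_ia_j)^++(s_{ij}+\sigma_{ji}+\rho a_ia_j)^+$. If $\bm z\ge\bm0$ and $\Phi(\bm z)\le\bm z$, the iterates of $\Phi$ from $\bm0$ increase to a least fixed point, which is at most $\bm z$. Each $q_i$ is monotone. So if an equilibrium exists, the least fixed point satisfies \eqref{eq:soc} and gives the least equilibrium.

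Fix an equilibrium $\bm a$. Intensities that are zero at $\bm a$ remain zero below $\bm a$. Hence $\Phi(\bm a-\varepsilon\bm d)=\bm a-\varepsilon\bm J\bm d+o(\varepsilon)$ for $\bm d\ge\bm0$, as $\varepsilon\downarrow0$.

Suppose $\mu_1(\bm J)>1$, and let $\bm d\ge\bm0$ be a Perron vector. For small $\varepsilon>0$ we have $\Phi(\bm a-\varepsilon\bm d)\le\bm a-\varepsilon\bm d$. This follows from the expansion where $d_i>0$, and from monotonicity where $d_i=0$. So $\bm a$ is not least.

Conversely, suppose $\bm a-\bm d$ is a fixed point, with $\bm d\ge\bm0$ and $\bm d\ne\bm0$. Each function $t\mapsto\Phi_i(\bm a-t\bm d)$ is convex on $[0,1]$, because a product of non-negative, non-increasing convex functions is convex. So $(\bm J\bm d)_i\ge d_i$, strictly unless this function is affine. Choose $i$ with $d_i>0$. Then $\Phi_i$ is not constant on the segment, so $G_{ij}(\bm a)>0$ for some $j$. It follows that
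\[
d_j=\Phi_j(\bm a)-\Phi_j(\bm a-\bm d)\ge\rho G_{ij}(\bm a)d_i>0.
\]
The term $G_{ij}(\bm a-t\bm d)(a_j-td_j)$ then has a positive second derivative for small $t>0$. Hence $(\bm J\bm d)_i>d_i$ and $\bm d^\top\bm J\bm d>\bm d^\top\bm d$. Since $\bm J$ is symmetric, $\mu_1(\bm J)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quadratic}]
\emph{Existence.} Actions are bounded by \eqref{eq:soc}. By \eqref{eq:foc}, $\beta_i\le a_i$, $\rho G_{ij}b_j\le a_i$ and $\sigma_{ij}\le f_{ij}G_{ij}-s_{ij}$. So the set of outcomes is bounded. Conditions \eqref{eq:foc} and \eqref{eq:soc} are closed. So is $\mu_1(\bm J)\le1$, because each $\nu_{ij}$ is lower semicontinuous, and $\mu_1$ is continuous and monotone on non-negative matrices. The affordable outcomes thus form a compact set. Maximize $\mathcal W$ on it, and minimize $\mathcal P$ among the maximizers.

\emph{Available changes.} By Proposition~\ref{p:equilibrium}, any compensated change that keeps subsidies non-negative gives an outcome under the planner-preferred rule. It gives one under the least-equilibrium rule if it raises neither $G_{ij}$ nor $\nu_{ij}$. It also does so if it is small, leaves $\nu_{ij}$ unchanged, and $\mu_1(\bm J)<1$.

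\emph{Parts (a) and (b).} Fix a cost-minimizing outcome and a pair, and let $y=s+x$.

Suppose $y\ge0$. If $\tau>\max\{-s,0\}$, a small compensated cut in a positive link subsidy lowers the payment, by \eqref{eq:waste}. So $\tau\le\max\{-s,0\}$. This proves (a). It also proves (b) in this case, because $|s|\le x$ makes the minimum in \eqref{eq:bound} equal to $|s|$.

Suppose $y<0$ and $G>0$. Then
\begin{equation}\label{eq:onesided}
fG=(y+\sigma_{ij})^++(y+\sigma_{ji})^+\le y+\tau,
\end{equation}
with equality only if one of the two subsidies is zero. If the inequality were strict, the subsidies $(fG-y,0)$ would give the same $G$, with $\nu=1$ and a smaller $\tau$. This would lower the payment. So only one agent is paid, and only he invests. The net cost of a one-sided subsidy $\tau\ge-y$ is
\begin{equation}\label{eq:parabola}
N=(\tau-2x)(\tau+y)/f.
\end{equation}
This parabola has its minimum at $\tau_0=(2x-y)/2=(|s|+x)/2<|s|$. Since small cuts are available, $-y<\tau\le\tau_0$. Finally, $-y<\tau_0$ is equivalent to $|s|<3x$.

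\emph{Part (c).} Suppose $G>0$ and \eqref{eq:bound} is strict. Make a small compensated increase in the subsidy of an agent whose intensity is positive. This keeps $\beta_i,\beta_j>0$ and leaves $\nu$ unchanged. It lowers the payment, by \eqref{eq:waste} or \eqref{eq:parabola}, which is a contradiction.

Next suppose the rule is planner-preferred, $G=0$ and $|s|<3x$. Then $y\le0$, $-y<2x$ and $N=0$. For small $\varepsilon>0$, the compensated change to $(-y+\varepsilon,0)$ gives $G=\varepsilon/f$, keeps $\beta_i,\beta_j>0$, and makes $N$ negative. This is again a contradiction.

\emph{The final claim.} If all $s_{ij}\ge0$, then $\nu_{ij}=2$ for all pairs at any positive actions, and $\bm J$ has positive entries. Take an affordable outcome with $\bm\sigma\ne\bm0$, and remove all link subsidies by compensated changes. The payment falls strictly, by \eqref{eq:waste}. Some entries of $\bm J$ fall and none rises, so by the Perron--Frobenius theorem the new spectral radius $\mu$ is below $1$.

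Let $\bm d$ be the new Perron vector, which is strictly positive. Move actions to $\bm a+\varepsilon\bm d$, and recompute $\bm g$ and $\bm\beta$ from \eqref{eq:foc}. Action subsidies change by $\varepsilon(1-\mu)\bm d+o(\varepsilon)$. For small $\varepsilon>0$ they are non-negative, $\mathcal P<\mathcal B$ and $\mu_1(\bm J)<1$. Condition \eqref{eq:soc} holds because $q_i=J_{ii}/2$. We have found an affordable outcome with higher welfare, so the original one was not optimal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:value}]
Removing all link subsidies by compensated changes gives an outcome, and \eqref{eq:foc} shows that it is unique. By \eqref{eq:payment}, each pair contributes $N(0,0)-N(\sigma_{ij},\sigma_{ji})$ to $\mathcal P_0-\mathcal P$. Let $y=s+x$. If $y\ge0$, the contribution is $-\tau(\tau+2s)/f$. For $s<0$ this is at most $s^2/f$, with equality at $\tau=|s|$.

If $y<0$, the contribution is $(2x-\tau)G$. If it is positive, \eqref{eq:onesided} bounds it by $(2x-\tau)(y+\tau)/f$, where both factors are positive. This is at most $(2x+y)^2/(4f)$, and $0<2x+y=3x-|s|<2|s|$.
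\end{proof}

Two lemmas prepare the proof of Theorem~\ref{t:general}. The first shows that small compensated changes are available.

\begin{lemma}\label{l:available}
At an outcome satisfying Assumption~\ref{as:main}, every sufficiently small compensated change on $\{i,j\}$ that keeps subsidies non-negative gives an outcome.
\end{lemma}

\begin{proof}
Under (ii), agents $i$ and $j$ satisfy \eqref{eq:foc} after the change, so they best respond. Every other agent faces the same problem as before.

Under (i), let $\bm a^*$ be the selection, and shrink the neighborhood so that $\bm a^*$ is positive on it. The map $(\bm\beta',\bm\sigma')\mapsto(\bm a^*(\bm\beta',\bm\sigma'),\bm\sigma')$ is continuous between Euclidean spaces of the same dimension. It is injective, since \eqref{eq:foc} recovers $\bm\beta'$ from the image. By Brouwer's invariance of domain, such a map sends open sets to open sets. So its image contains $(\bm a,\bm\sigma')$ for all $\bm\sigma'$ near $\bm\sigma$. By \eqref{eq:foc}, the preimage of this point is the compensated subsidy.
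\end{proof}

The second lemma passes from the first unit of subsidy to all later units.

\begin{lemma}\label{l:monotone}
Fix positive actions and a pair. Suppose there is a finite $V>0$ with $V\ge v$ such that $V\le F_{kl}''(H_{kl}(z))\Gamma(z)$ for all $z\ge x$ and $(k,l)\in\{(i,j),(j,i)\}$ with $H_{kl}(z)>0$. Then $N$ has a strictly positive left derivative in $\sigma_{ij}$ whenever $\sigma_{ij}>0$ and $\sigma_{ji}\ge0$. The same holds with $i$ and $j$ exchanged.
\end{lemma}

\begin{proof}
Each $H_{kl}$ is continuous, zero up to $-s_{kl}$, and strictly increasing afterward. At any $z\ge x$ where it is positive, the hypothesis gives $H_{kl}'(z)=1/F_{kl}''(H_{kl}(z))\le\Gamma(z)/V$. Where it is zero, its left derivative is zero. Hence
\begin{equation}\label{eq:growth}
H_{kl}(z)-H_{kl}(x)\le\frac1V\int_x^z\Gamma(t)\,dt\qquad(z\ge x).
\end{equation}
Adding the two inequalities and applying Gr\"onwall's inequality gives $\Gamma(z)\le\Gamma(x)e^{2(z-x)/V}$. Since $\Gamma$ is eventually positive, $\Gamma(x)>0$. So $\Gamma$ is strictly increasing on $[x,\infty)$.

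Let $z=x+\sigma_{ij}>x$ and $G=H_{ij}(z)+H_{ji}(x+\sigma_{ji})\ge\Gamma(x)>0$. By \eqref{eq:growth},
\[
G\ge\Gamma(z)-\big(H_{ji}(z)-H_{ji}(x)\big)>\Big(1-\frac{\sigma_{ij}}V\Big)\Gamma(z).
\]
With $H'_{ij}$ denoting the left derivative, the left derivative of $N$ is $G-(v-\tau)H_{ij}'(z)$. If $\tau\ge v$, this is at least $G>0$. If $\tau<v$, then
\[
(v-\tau)H_{ij}'(z)\le(V-\sigma_{ij})\frac{\Gamma(z)}V<G.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(a)]
Condition \eqref{eq:star} forces $\kappa<\infty$, and Lemma~\ref{l:monotone} applies with $V=2\kappa x$. Suppose $\sigma_{ij}>0$; the case $\sigma_{ji}>0$ is the same. A regular optimum satisfies Assumption~\ref{as:main}(i). So in both cases of the theorem, Lemma~\ref{l:available} shows that the compensated cut to $\sigma_{ij}-t$ gives an outcome for small $t>0$.

Along this path actions are constant. By \eqref{eq:payment} and Lemma~\ref{l:monotone}, $\mathcal P$ has a strictly negative right derivative at $t=0$. The outcome is therefore not cost-minimizing. Moreover, the path of subsidies has a right derivative at $0$, which is a direction that keeps subsidies non-negative. At a regular optimum, $\mathcal W-\lambda\mathcal P$ would have a positive derivative in this direction, contradicting the KKT conditions.
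\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}(b)]
We make action costs steep enough to hold actions near a profile at which the first unit of link subsidy pays.

\emph{Step 1: The target profile.} Label the agents $1$ and $2$ so that the open set
\[
\{z>0:\ H_{12}(z)>0,\ F_{12}''(H_{12}(z))\Gamma(z)<2\kappa z\}
\]
is non-empty. By strict convexity and continuity, the zeros of each $F''_{kl}$ are nowhere dense. So we can choose $\bar x$ in this set and $\delta\in(0,1)$ such that $H_{12}$ and $H_{21}$ are continuously differentiable, and $\Gamma$ is positive, on $[\bar x-2\delta,\bar x+2\delta]$.

By the definition of $\kappa$, there are $\bar a_1,\bar a_2>0$ at which the elasticities of $u_{12}$ and $u_{21}$ sum to more than $F_{12}''(H_{12}(\bar x))\Gamma(\bar x)/\bar x$. Choose $\rho$ so that $x(\bar{\bm a})=\bar x$. With $\bar v=v(\bar{\bm a})$, we get
\begin{equation}\label{eq:pays}
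\bar v\,H_{12}'(\bar x)>\Gamma(\bar x).
\end{equation}

\emph{Step 2: Action costs.} Choose $0<r<\min_k\bar a_k$ so that $|x(\bm a)-\bar x|\le\delta$ on the box $Q=\prod_k[\bar a_k-r,\bar a_k+r]$. Let $A=\max_k\bar a_k+r$ and
\[
m(t)=\Gamma\big(x(t,t)+1\big)\max_k\partial_kx(t,t).
\]
Take a continuously differentiable, non-decreasing $\psi$ that vanishes on $[0,A]$ and is at least $m$ on $[A+1,\infty)$. Then $m-\psi$ is bounded above on $[A,\infty)$. For a large constant $M$, set
\[
C_k'(t)=Mt+\psi(t),\qquad b_k=M\bar a_k-\Gamma(\bar x)\partial_kx(\bar{\bm a})>0.
\]
Let $l$ be the other agent. Then \eqref{eq:marginal} becomes $D_k(t)=-M(t-\bar a_k)+R_k(t)$, where
\[
R_k(t)=\beta_k-\Gamma(\bar x)\partial_kx(\bar{\bm a})+\big[g_{lk}+H_{kl}(x(t,a_l)+\sigma_{kl})\big]\partial_kx(t,a_l)-\psi(t).
\]
The function $R_k$ does not involve $M$, and neither do the bounds on it below.

\emph{Step 3: Equilibrium.} Consider subsidies with all entries in $[-\delta,\delta]$, and profiles with $g_{lk}=H_{lk}(x(\bm a)+\sigma_{lk})$. There are three uniform bounds on $R_k(t)$.
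\begin{itemize}
\item It is bounded below for $t\le A$. This bound also holds for all non-negative subsidies.
\item It is bounded above for $t\ge\max\{A,a_1,a_2\}$, since the term in brackets times $\partial_kx$ is then at most $m(t)$.
\item It is bounded above for $t\in[\bar a_k-r,A]$ if $a_1,a_2\le A$.
\end{itemize}
Take $M$ large, and suppose $D_k(a_k)=0$ for both agents. The first bound gives $a_k>\bar a_k-r$. The second, applied to the larger action, gives $a_1,a_2\le A$. The third gives $a_k<\bar a_k+r$. So every equilibrium lies in $Q$.

On $Q$, the first-order conditions read $\bm a=\bar{\bm a}+\bm R(\bm a,\bm\beta,\bm\sigma)/M$, where $\bm R=(R_k(a_k))_k$ is continuously differentiable. For large $M$, the right-hand side is a contraction of $Q$ into its interior. So there is exactly one solution. It is continuously differentiable in the subsidies, and equals $\bar{\bm a}$ at zero subsidy.

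At this solution, the three bounds show that $D_k(t)>0$ for $t\le\bar a_k-r$ and $D_k(t)<0$ for $t\ge\bar a_k+r$. In between, $R_k'$ is bounded, so $D_k$ is strictly decreasing for large $M$. The solution is therefore the unique Nash equilibrium.

\emph{Step 4: The objective.} Let $\bm K=M\bm I-D_{\bm a}\bm R(\bar{\bm a},\bm0,\bm0)$. For large $M$, the vector $\bm w=\bm K^\top\bar{\bm a}$ is strictly positive. Fix such an $M$, and let $\mathcal W(\bm a)=\bm w^\top\bm a$. At zero subsidy,
\[
\bm K\,d\bm a=d\bm\beta+\nabla x(\bar{\bm a})\big(H_{12}'(\bar x)\,d\sigma_{12}+H_{21}'(\bar x)\,d\sigma_{21}\big).
\]
Since $\bar{\bm a}^\top\nabla x(\bar{\bm a})=\bar v$, it follows that
\begin{align*}
d\mathcal W&=\bar{\bm a}^\top d\bm\beta+\bar v\big(H_{12}'(\bar x)\,d\sigma_{12}+H_{21}'(\bar x)\,d\sigma_{21}\big),\\
d\mathcal P&=\bar{\bm a}^\top d\bm\beta+\Gamma(\bar x)(d\sigma_{12}+d\sigma_{21}).
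\end{align*}
Marginal welfare per unit of payment is $1$ for each action subsidy. By \eqref{eq:pays}, it exceeds $1$ for $\sigma_{12}$. By continuity, there is an open neighborhood $\mathcal O$ of zero on which all partial derivatives of $\mathcal P$ are positive, and on which this ratio for $\sigma_{12}$ is positive and larger than the ratios for $\beta_1$ and $\beta_2$.

\emph{Step 5: The budget.} By the first bound in Step 3, every outcome has $a_k>\bar a_k-r$, and so $G\ge\Gamma(\bar x-\delta)>0$. Affordability then gives $\beta_k\le\mathcal B/(\bar a_k-r)$ and $\tau\le\mathcal B/\Gamma(\bar x-\delta)$. For small $\mathcal B$, the affordable subsidies form a non-empty compact subset of $\mathcal O$, so an optimum exists.

At any optimum $\bm\beta=\bm0$, since otherwise shifting spending from some $\beta_k$ to $\sigma_{12}$ would raise welfare. The budget is exhausted, since otherwise raising $\sigma_{12}$ would raise welfare. So some link subsidy is positive, and the gradients of the active constraints are linearly independent. The KKT conditions therefore hold, with
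\[
\lambda\ge\frac{d\mathcal W/d\sigma_{12}}{d\mathcal P/d\sigma_{12}}>0.
\]
The optimum is regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cases}]
(a) Put $g=H_{ij}(z)>0$, so that $z=F'(g)-s$ and $\Gamma(z)=2g$. Then \eqref{eq:star} says that $F'(g)-s\le gF''(g)/\kappa$ for all $g>0$ with $F'(g)>s$. For other $g>0$ this inequality is automatic. This gives \eqref{eq:threshold}. Since $F''$ is integrable near zero, $\liminf_{g\downarrow0}gF''(g)=0$, and so $s^*\ge0$.

(b) Here $F'(g)-gF''(g)/\kappa=(1-(\gamma-1)/\kappa)F'(g)$. So $s^*=0$ if $\kappa\le\gamma-1$, and $s^*=\infty$ otherwise.

(c) Here $\kappa=1$. Say $f_{ij}\le f_{ji}$. For all large $z$, \eqref{eq:star} requires
\[
2z\le(s_{ij}+z)+\frac{f_{ij}}{f_{ji}}(s_{ji}+z).
\]
This forces $f_{ij}=f_{ji}$ and $s_{ij}+s_{ji}\ge0$. Conversely, these conditions give $f_{ij}\Gamma(z)=(s_{ij}+z)^++(s_{ji}+z)^+\ge2z$.
\end{proof}

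\begin{proof}[Proof of Proposition~\ref{p:test}]
Strict convexity and monotonicity of $gF''(g)$ imply $F''>0$ on $(0,\infty)$. Let $V=2g_0F''(g_0)>0$. For $z\ge x$ and $g=H_{ij}(z)$, we have $F''(g)\Gamma(z)=2gF''(g)\ge V$. If $v\le V$, Lemmas~\ref{l:available} and~\ref{l:monotone} show that a positive link subsidy could be cut at a saving. So $\tau=0$.

Suppose $v>V$, $\beta_i,\beta_j>0$ and $\tau=0$. The right derivative of $N$ in $\sigma_{ij}$ is $2g_0-v/F''(g_0)<0$. A small compensated increase keeps subsidies non-negative and lowers the payment. By Lemma~\ref{l:available}, this contradicts cost minimization.
\end{proof}

\begin{fact}\label{f:power}
Suppose $C_i(a)=ca^p$ and, for every $j\ne i$, $u_{ij}(a)=\omega_ja^{\kappa_j}$, $F_{ij}(g)=f_jg^{\gamma_j}$ and $s_{ij}\ge0$. If $p\ge\kappa_j\gamma_j/(\gamma_j-1)$ for every $j$, then first-order conditions are sufficient for agent $i$. Otherwise there is no outcome.
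\end{fact}

\begin{proof}
Fix positive actions of the other agents and non-negative subsidies. At own action $t$, agent $i$'s optimized payoff from his link to $j$ grows like a positive multiple of $t^{\kappa_j\gamma_j/(\gamma_j-1)}$. If one of these exponents exceeds $p$, he has no best response.

Otherwise, note that $H_{ij}(x_{ij}(t,a_j)+\sigma_{ij})/t^{\kappa_j/(\gamma_j-1)}$ is non-increasing in $t$, because $s_{ij}+\sigma_{ij}\ge0$. So each term of the sum in \eqref{eq:marginal}, divided by $t^{p-1}$, is non-increasing. Also $(b_i+\beta_i)/t^{p-1}$ is strictly decreasing, and $C_i'(t)/t^{p-1}$ is constant. Hence $D_i(t)/t^{p-1}$ is strictly decreasing, and any zero of $D_i$ is a global maximum.
\end{proof}

\end{document}
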